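\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imaginary}{Im}
\renewcommand{\Re}{\Real}
\renewcommand{\Im}{\Imaginary}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hF}{\hat{\mathcal{F}}}

\title[Minimal surfaces with polyhedral Gauss image]{Discrete minimal surfaces with arbitrary\\ polyhedral Gauss image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study polyhedral surfaces whose mean curvature, defined by Steiner's formula with respect to a parallel Gauss image, vanishes. Lam showed that those of Koebe type over a triangulated disk extend to Weierstrass data of general type. We prove such an extension for bounded Gauss images of any shape, combinatorics and topology, including vertex offsets, and we determine its range. It follows that every finite minimal surface in the sense of Steiner's formula is part of a polyhedral surface with vanishing integrated mean curvature. We also prove uniform convergence to smooth minimal surfaces along any sequence of convex trivalent Gauss images tending to the sphere, with no bound on the number of sides or on the shape of the faces.
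\end{abstract}
\maketitle

\section{Introduction}

A smooth minimal surface $f$ with Gauss map $N$ can be recognized from its parallel surfaces: by Steiner's formula, the area of $f+tN$ has no term linear in $t$. It can also be built from holomorphic data by the Weierstrass representation. Both descriptions have discrete versions, and it is natural to ask whether they still describe the same surfaces.

Bobenko, Pottmann and Wallner \cite{BPW} discretized the first description. They take two polyhedral surfaces $f$ and $N$ with parallel edges, and call $f$ minimal with respect to the \emph{Gauss image} $N$ if corresponding faces have zero mixed area. The definition makes sense for any $N$, but three kinds of Gauss image have received most attention:
\begin{itemize}
\item vertex offsets, where $N$ is inscribed in the unit sphere;
\item edge offsets, where the edges of $N$ touch the sphere, which give the minimal surfaces of \emph{Koebe type} \cite{BHS,BBS};
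\item face offsets, where $N$ is circumscribed about the sphere.
\end{itemize}
The second description leads to a notion that involves no choice of $N$.

\begin{definition}[Lam \cite{Lam16}]\label{def:general}
A polyhedral surface is a discrete minimal surface of general type if on each face the integrated mean curvature $\sum_e \ell_e\tan(\alpha_e/2)$ is zero. The sum runs over the sides of the face, $\ell_e$ is the length and $\alpha_e$ is the signed dihedral angle.
\end{definition}

Such surfaces are the imaginary parts of $\C^3$-valued maps $\hF$, which are obtained by integrating discrete holomorphic quadratic differentials \cite{LP,Lam16}. This theory contains the face offsets and accounts for the quadrilateral vertex offsets of \cite{BP}. For edge offsets, Lam \cite[Theorems 5.2 and 6.1]{Lam20} wrote each minimal surface of Koebe type as $\Re\cF$ for a $\C^3$-valued map $\cF$. He proved that if $N$ comes from a circle packing of a \emph{triangulated disk}, then $\cF$ is the restriction of some $\hF$, and that the correspondence is one-to-one. We refer to \cite{LY} for a recent survey.

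This leaves out edge offsets with vertices of higher valence, general vertex offsets, and all Gauss images without an offset property. Moreover, the Koebe surface appears inside $\Re\hF$, whereas it is $\Im\hF$ that satisfies Definition \ref{def:general}. Our aim is to remove these restrictions.

We first show that $\cF$ extends to a map $\hF$ of general type for arbitrary combinatorics and topology (Theorem \ref{thm:main}). The Gauss map of $\hF$ consists of the points where the edge lines of $N$ meet the sphere. The theorem applies directly to vertex and edge offsets. It applies to every bounded $N$ after a rescaling, which does not change the minimal surfaces. We identify the range of the extension. The correspondence is one-to-one when $N$ is trivalent, and can be far from onto otherwise. For vertex and edge offsets with convex faces, the new vertices lie in the convex hulls of the faces of $f$ (Proposition \ref{prop:hull}).

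We then apply the extension twice, with a polarity in between. This shows that for every finite Gauss image, each minimal surface $f$ is \emph{itself} the restriction of a surface satisfying Definition \ref{def:general} (Theorem \ref{thm:literal}).

Finally, we show that all these classes have the same smooth limit (Theorem \ref{thm:conv}). Along \emph{any} sequence of convex trivalent Gauss images tending to the sphere, a smooth minimal surface with injective Gauss map is a locally uniform limit of discrete ones. For vertex and edge offsets the extensions converge too. In particular this holds for arbitrary circle packings of triangulated disks with radii tending to zero. The earlier convergence results that we know for such surfaces concern lattice combinatorics \cite{BHS,Lam24}. We do not treat branch points of the Gauss map.

Several ideas are borrowed. Infinitesimal flexibility and equilibrium of forces were linked to discrete minimal surfaces in \cite{WP,MW,Lam16}. Replacing the faces of a polyhedron by triangulated frameworks with joints on the edges goes back to Alexandrov; see Whiteley \cite{Wh}. Uniform convergence of discrete harmonic functions on irregular meshes is known from \cite{Sk,GJN}, but we need convergence of their gradients. This is obtained in \cite{CLR,BCLR} under an assumption that restricts exponentially thin faces. We avoid that assumption by combining a count of sign changes, as in \cite{GGT}, with the rectangle tiling of a harmonic function \cite{BSST}. Subtracting affine functions to exploit the saddle property of harmonic functions is also the basis of the Liouville theorem in \cite{LLLR}.

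Section \ref{sec:background} fixes the definitions. Section \ref{sec:weier} gives the Weierstrass representation for an arbitrary Gauss image and its meaning for circles. Section \ref{sec:ext} proves the extension theorems, and Section \ref{sec:harm} proves convergence.

\section{Background}\label{sec:background}

Let $G=(V,E,F)$ be a locally finite cell decomposition of a connected oriented surface, possibly with boundary. We assume that its graph is simple, its faces are embedded polygons, and its interior vertices have degree at least three. For a function $g$ on $F$, the \textbf{jump} across an oriented interior edge $e$ is $dg(e)=g_l-g_r$, where $l$ and $r$ are the faces to the left and right of $e$. As in \cite{Lam20}, our polyhedral surfaces have the combinatorics dual to $G$, and their faces may have self-intersections.

\begin{definition}\label{def:gauss}
A Gauss image $N$ over $G$ consists of points $N_\phi\in\R^3$ for $\phi\in F$ and planes $\Pi_u$ for $u\in V$, with $N_\phi\in\Pi_u$ whenever $u\in\phi$, such that
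\begin{enumerate}
\item for each edge $e=uv$, the planes $\Pi_u$ and $\Pi_v$ meet in a line $L_e$;
\item consecutive sides of a face of $G$ have different lines;
\item different boundary edges have different lines.
\end{enumerate}
\end{definition}

Thus $N$ is \textbf{trivalent} exactly when $G$ is triangulated. Edges of $N$ may have length zero. The boundary edges of $G$ correspond to rays leaving $N$, and condition (3) is used only when we rescale $N$. A nondegenerate polyhedral surface bounded by embedded polygons takes this form once we cone off its boundary from a generic point of the open unit ball.

\begin{definition}[Bobenko--Pottmann--Wallner \cite{BPW}]
A map $f:F\to\R^3$ is minimal with respect to $N$ if $df(e)$ is parallel to $L_e$ for each interior edge, and
\begin{equation}\label{eq:mixed}
\sum_{j} \bigl(f_j\times N_{j+1}+N_j\times f_{j+1}\bigr)=0
\end{equation}
for each interior vertex $u$, where $j$ runs cyclically through the faces at $u$.
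\end{definition}

The condition is unchanged if $N$ is translated or multiplied by a constant $t>0$.

We write $n(z)=(2\Re z,\,2\Im z,\,|z|^2-1)/(1+|z|^2)$ for the inverse \textbf{stereographic projection}. For $a\ne b$ in $\C$ we put
\begin{equation}\label{eq:W}
W(a,b):=\frac{1}{b-a}\begin{pmatrix}1-ab\\ \ii(1+ab)\\ a+b\end{pmatrix}
=\frac{2}{|n(b)-n(a)|^2}\Bigl(n(b)-n(a)+\ii\, n(b)\times n(a)\Bigr).
\end{equation}
The second expression is computed in \cite[Section 3]{Lam16}.

Let $T$ be a triangulated surface with points $n_i\in\Sp$ at its vertices, such that $n_i\neq n_j$ for each edge $ij$. After a rotation we can write $n_i=n(z_i)$. We say that $\hF:F(T)\to\C^3$ is of \textbf{general type} if
\[
d\hF(e_{ij})=q_{ij}\,W(z_i,z_j),\qquad q_{ij}\in\R,
\]
for all interior edges.

\begin{proposition}[Lam \cite{Lam16}]\label{prop:lam}
If $T$ is simply connected, a real function $q$ on the interior edges arises in this way if and only if it is a holomorphic quadratic differential, that is, $\sum_jq_{ij}=0$ and $\sum_jq_{ij}/(z_j-z_i)=0$ at each interior vertex $i$. If $n_i\ne-n_j$ on all edges, then $\Im\hF$ is a discrete minimal surface of general type with face normals $n_i$, and $\Re\hF$ is a reciprocal parallel mesh of $(n_i)$.
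\end{proposition}

When the surface is not simply connected, $\C^3$-valued maps are understood to be defined on the universal cover, with jumps that descend to the surface. They then have constant \textbf{periods}.

\section{Weierstrass representation}\label{sec:weier}

\subsection{Infinitesimal motions}
We regard $X=x+\ii y\in\C^3$, with $x,y\in\R^3$, as the infinitesimal Euclidean motion
\[
X(p):=y+p\times x,\qquad p\in\R^3 .
\]
It is determined by its values at three non-collinear points. It vanishes at two points of a line $L$ if and only if it vanishes on $L$, and this happens if and only if $x$ is parallel to $L$ and $y=x\times p$ for $p\in L$. Hence, by \eqref{eq:W},
\begin{equation}\label{eq:char}
\hF \text{ is of general type}\iff d\hF(e_{ij}) \text{ vanishes at } n_i \text{ and } n_j \text{ for all interior edges } ij.
\end{equation}

For a plane $\Pi$ with unit normal $\nu$, let $P(\Pi)$ be the real vector space of those $X$ that are orthogonal to $\Pi$ at every point of $\Pi$.

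\begin{lemma}\label{lem:P}
\begin{enumerate}
\item The map $X\mapsto\langle X(\cdot),\nu\rangle$ is an isomorphism from $P(\Pi)$ to the affine functions on $\Pi$. For $X\in P(\Pi)$ we have $\Re X\perp\nu$, and the gradient of the affine function is $\Re X\times\nu$.
\item If $X$ vanishes on a line in $\Pi$, then $X\in P(\Pi)$.
\item If $\Pi$ and $\Pi'$ meet in a line $L$, then $P(\Pi)\cap P(\Pi')$ consists of the $X$ that vanish on $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi=\{\langle p,\nu\rangle=k\}$. On $\Pi$ we have $X(p)\times\nu=y\times\nu+kx-\langle x,\nu\rangle p$. So $P(\Pi)$ is given by $\langle x,\nu\rangle=0$ and $\nu\times y=kx$, and it has dimension three. The map in (1) is injective, hence bijective, and $\langle p\times x,\nu\rangle=\langle p,x\times\nu\rangle$ gives the gradient. In (2) we have $X(p)=x\times(p_0-p)$ with both factors parallel to $\Pi$. In (3), a vector orthogonal to both planes is zero, and the reverse inclusion follows from (2).
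\end{proof}

We write $P_u=P(\Pi_u)$. A \emph{Weierstrass lift} over $N$ is a map $\cF:F\to\C^3$ whose jump across each interior edge $e$ vanishes on $L_e$. The computation in \cite[Theorem 5.2]{Lam20} does not really need the edges to touch the sphere, and it gives the following.

\begin{proposition}\label{prop:weier}
A map $f$ is minimal with respect to $N$ if and only if $f=\Re\cF$ for a Weierstrass lift $\cF$. The lift is unique up to an imaginary constant.
\end{proposition}
\begin{proof}
A lift exists if and only if $df(e)$ is parallel to $L_e$ and the dual $1$-form $df(e)\times p_e$ is closed, where $p_e$ is any point of $L_e$. Take $p_e=(N_l+N_r)/2$. The sum of this form around an interior vertex is $\frac12\sum_j(f_{j+1}-f_j)\times(N_j+N_{j+1})$, which is $-\frac12$ times the left side of \eqref{eq:mixed}.
\end{proof}

If $L_e$ passes through $n(a)\neq n(b)$, the jump of $\cF$ is a real multiple of $W(a,b)$. Letting $b\to a$ in a direction $\omega$, we see that on a tangent line it is a real multiple of $(1-a^2,\ii(1+a^2),2a)/\omega$. So for edge offsets the lifts are exactly the maps of \cite[Theorem 5.2]{Lam20}, and their jumps are the holomorphic quadratic differentials of Koebe type.

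\subsection{Infinitesimal deformations of circles}
We identify $X\in\C^3$ with the infinitesimal M\"obius transformation
\[
\Phi_X(z)=\tfrac12\bigl(X_1(1-z^2)+\ii X_2(1+z^2)+2X_3z\bigr).
\]
On $\R^3$ we use the projective coordinates
\[
w=\frac{p_1+\ii p_2}{1-p_3},\qquad s=\frac{1+p_3}{1-p_3},
\]
in which $n(z)$ is the point $(z,|z|^2)$. A plane that misses the north pole has an equation
\begin{equation}\label{eq:plane}
s=|w|^2-|w-c|^2+r,\qquad c\in\C,\ r\in\R .
\end{equation}
If $r>0$, it cuts the sphere in the image of the circle $|z-c|^2=r$.

\begin{lemma}\label{lem:circle}
For the plane \eqref{eq:plane}, we have $X\in P(\Pi)$ if and only if $\Phi=\Phi_X$ satisfies
\begin{equation}\label{eq:tangent}
\Re\Phi'(c)=0,\qquad \Phi(c)+\tfrac r2\,\overline{\Phi''}=0 .
\end{equation}
For $r>0$ this says that $\Phi$ is tangent to the circle.
\end{lemma}
\begin{proof}
Let $r>0$. Expanding $\Re\bigl(\Phi(z)\overline{(z-c)}\bigr)$ on the circle shows that tangency is equivalent to \eqref{eq:tangent}. By Lemma \ref{lem:P}, $P(\Pi)$ is spanned by the vectors $W(a,b)$ with $a,b$ on the circle. The field $\Phi_{W(a,b)}=-(z-a)(z-b)/(b-a)$ is tangent to every circle through $a$ and $b$. Both spaces have dimension three, so they agree. They depend analytically on the plane, so they agree for $r\le0$ as well.
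\end{proof}

The next statement extends the link between circle packings and Koebe type in \cite{Lam20} to arbitrary inversive distances.

\begin{proposition}
Suppose that $G$ is a simply connected triangulation and each $\Pi_u$ cuts the sphere in a circle $C_u$. Then the minimal surfaces with respect to $N$, up to translation, correspond one-to-one to the infinitesimal deformations of the circles that preserve the inversive distance on every edge, up to M\"obius transformations.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:P}(3) and \ref{lem:circle}, $\cF$ is a lift if and only if, for each $u$, the fields $\Phi_{\cF_\phi}$ with $\phi\ni u$ all induce the same motion of $C_u$. It remains to show that a motion of the three circles of a face that preserves their inversive distances comes from a unique M\"obius field. The circles are three linearly independent unit vectors in $\R^{3,1}$, so the variations preserving their Gram matrix form a space of dimension $12-6=6$. The M\"obius fields inject into this space, because a motion $X$ that vanishes on two intersecting lines is zero.
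\end{proof}

\section{From Steiner's formula to general type}\label{sec:ext}

\subsection{Inscribed triangulations}
Suppose that every line $L_e$ meets $\Sp$. A \emph{flag} is a pair $(e,\phi)$ in which $e$ is a side of $\phi\in F$. We give each flag a position in $L_e\cap\Sp$. The two flags of an interior edge get different positions if $L_e$ is a secant, and they are identified if $L_e$ is a tangent. The flags are the vertices of a cell decomposition of the same surface, with two kinds of cells.
\begin{itemize}
\item The \emph{vertex cell} of $\phi\in F$ is the polygon formed by the flags $(e,\phi)$.
\item The \emph{face cell} of a vertex $u\in V$ of degree at least three is the polygon formed by the flags $(e,\phi)$ with $u\in e$, in their order around $u$. If $u$ is on the boundary, a new edge joins the first flag to the last. All positions in this cell lie in $\Pi_u$.
\end{itemize}
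Combinatorially, this is $N$ with its vertices truncated. For an edge offset it is the medial graph of $G$, with cells for the boundary circles included.

\begin{definition}
An inscribed triangulation $T$ of $N$ is a choice of positions $n_i$ as above, together with a triangulation of the cells by diagonals, such that $n_i\neq n_j$ for every edge $ij$ of $T$.
\end{definition}

\begin{lemma}\label{lem:exist}
An inscribed triangulation exists in each of the following cases.
\begin{enumerate}
\item Every line meets $\Sp$, and no two lines belonging to one vertex or to one face of $G$ meet on $\Sp$.
\item Every line is a secant, no interior edge has $N_l=N_r\in\Sp$, and the two boundary lines at a boundary vertex of degree at least three do not meet on $\Sp$.
\item $N=tN_0$, where the vertices of $N_0$ form a bounded set and $t>0$ is small and avoids a countable set. If $G$ is finite, every small $t$ will do.
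\end{enumerate}
\end{lemma}

Case (1) contains the Koebe surfaces of circle packings. Case (2) contains the vertex offsets with edges of positive length, with any boundary coned off as in Section \ref{sec:background}.

\begin{proof}
In case (1) the positions within each cell are distinct, so any diagonals can be used.

In case (2) we can choose the position of each flag $(e,\phi)$ different from $N_\phi$. It then lies on no other line through $N_\phi$. Hence consecutive vertices of a cell have different positions. A face cell contains the two points of some interior line, and an adjacent point off that line. In a vertex cell, three consecutive lines are distinct, since otherwise two adjacent planes would coincide. So every cell has at least three different positions.

Any polygon with these two properties has a suitable triangulation. If some position occurs only once, take all diagonals from that vertex. Otherwise, as the positions do not alternate between two values, some vertex has neighbours with different positions. Cut it off; both properties persist, and we conclude by induction.

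In case (3) all vertices lie in the open unit ball for small $t$, so all lines are secants. Two boundary lines meet on $\Sp$ for at most one value of $t$. Thus case (2) applies.
\end{proof}

\subsection{The extension theorem}

\begin{theorem}\label{thm:main}
Let $N$ be a Gauss image over $G$, with an inscribed triangulation $T$.
\begin{enumerate}
\item For every Weierstrass lift $\cF$ there is a unique $\hF:F(T)\to\C^3$ of general type that equals $\cF_\phi$ on the vertex cell of each $\phi\in F$. It depends linearly on $\cF$ and has the same periods.
\item A map of general type on $T$ arises in this way if and only if its quadratic differential $q$ vanishes on the diagonals of the vertex cells.
\item In particular, if $N$ is trivalent, then $\cF\mapsto\hF$ is a one-to-one correspondence.
\end{enumerate}
\end{theorem}

For the Koebe surface of a circle packing of a triangulated disk, this is \cite[Theorem 6.1]{Lam20}.

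\begin{proof}
To a vertex $i=(e,\phi)$ of $T$ we attach the vector
\[
g_i:=\cF_\phi(n_i).
\]
This is well defined when two flags are identified, because $d\cF(e)$ vanishes at $n_i\in L_e$. We claim that each triangle $\tau$ of $T$ carries a unique $\hF_\tau\in\C^3$ with
\begin{equation}\label{eq:interp}
\hF_\tau(n_i)=g_i\qquad\text{for the three vertices } i \text{ of }\tau .
\end{equation}
Uniqueness holds because three distinct points of a sphere are not collinear. In the vertex cell of $\phi$ we take $\hF_\tau=\cF_\phi$.

Now let $\tau$ lie in the face cell of $u$, and fix a face $\phi_0\ni u$. The jumps of $\cF$ across the edges at $u$ belong to $P_u$ by Lemma \ref{lem:P}(2). Hence $\cF_\phi-\cF_{\phi_0}\in P_u$ for all $\phi\ni u$, and the three vectors $g_i-\cF_{\phi_0}(n_i)$ are orthogonal to $\Pi_u$. By Lemma \ref{lem:P}(1), some $X\in P_u$ takes these three values. Then $\hF_\tau=\cF_{\phi_0}+X$ satisfies \eqref{eq:interp}, which proves the claim.

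The motions on two triangles with a common edge $ij$ agree at $n_i$ and $n_j$. So $\hF$ is of general type by \eqref{eq:char}. Conversely, for any map of general type, the vector $\hF_\tau(n_i)$ is the same for all triangles $\tau$ at $i$. Every $i$ belongs to a vertex cell, so any extension of $\cF$ satisfies \eqref{eq:interp} and is therefore unique. The construction is linear and commutes with adding a constant. This proves (1).

The condition in (2) is clearly necessary. If it holds, $\hF$ has a constant value $\cF_\phi$ on each vertex cell. Let $e=uv$ be an interior edge of $G$ with faces $l$ and $r$. We can pass from the vertex cell of $r$ to that of $l$ through the face cell of $u$, crossing only edges whose endpoints lie in $\Pi_u$. Hence $d\cF(e)\in P_u$ by Lemma \ref{lem:P}(2). Likewise $d\cF(e)\in P_v$. By Lemma \ref{lem:P}(3) the jump vanishes on $L_e$, so $\cF$ is a lift.

If $N$ is trivalent, the vertex cells are triangles, and (3) follows.
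\end{proof}

\begin{remark}\label{rem:grid}
Part (3) fails without trivalence. Take the Koebe surface of the $m\times m$ square packing, with $m\ge3$. No three tangents of a circle are concurrent or mutually parallel. So by Lemma \ref{lem:P}, the jump across one edge at an interior vertex determines the other three. The lifts modulo constants therefore form a space of dimension at most $1$. On the other hand, $T$ is a triangulated disk with $b=4(m-1)$ boundary vertices. Its number of interior edges exceeds three times its number of interior vertices by $b-3$. Hence the holomorphic quadratic differentials on $T$ form a space of dimension at least $4m-7$.
\end{remark}

The proof shows that, over a face cell, $\Re\hF$ lies in the plane of the corresponding face of $f=\Re\cF$. For convex faces more is true.

\begin{proposition}\label{prop:hull}
Let $u$ be an interior vertex of $G$. Suppose that the points $N_\phi$, $\phi\ni u$, are the successive corners of a convex polygon, and that the positions in the face cell of $u$ lie on its boundary. Then for each triangle $\tau$ of this cell, $\Re\hF_\tau$ lies in the convex hull of $\{f_\phi:\phi\ni u\}$. Moreover $|\Im(\hF_\tau-\cF_\phi)|\le|\Re(\hF_\tau-\cF_\phi)|$ for some $\phi\ni u$.
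\end{proposition}
\begin{proof}
After subtracting a constant we may assume $\hF_\tau=0$. If $i=(e,\phi)$ is a vertex of $\tau$, then $\cF_\phi(n_i)=0$. So $\Im\cF_\phi=f_\phi\times n_i$, which gives the last assertion.

Each $\cF_\phi$ with $\phi\ni u$ now lies in $P_u$. It defines an affine function on $\Pi_u$ with gradient $v_\phi=f_\phi\times\nu$. The functions of consecutive corners agree on the side between them. Together they define a continuous function $\gamma$ on the boundary of the polygon, which vanishes at the three vertices of $\tau$.

Suppose that $0$ is not in the convex hull of the $f_\phi$. Then there is a vector $b$ with $\langle v_\phi,b\rangle>0$ for all $\phi\ni u$. Let $m(\theta)$ be the unit vector of angle $\theta$ in the plane, and let $\phi(\theta)$ be a corner at which $m(\theta)$ is an outer normal. Put
\[
A(\theta)=\langle v_{\phi(\theta)},m'(\theta)\rangle .
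\]
When $m(\theta)$ is the normal of a side, both choices of $\phi(\theta)$ give the slope of $\gamma$ along that side. So $A$ is continuous and piecewise smooth.

At a zero of $A$ we have $v_{\phi(\theta)}=\kappa\, m(\theta)$ with $\kappa\langle m(\theta),b\rangle>0$. The one-sided derivatives of $A$ are $-\langle v_{\phi(\theta)},m(\theta)\rangle$, so they have the sign of $-\langle m(\theta),b\rangle\ne0$. Hence $A$ has at most one zero on each of the two open half circles $\pm\langle m,b\rangle>0$, and no other zero. It follows that $\gamma$ increases strictly along one arc and decreases strictly along another, and that these arcs are separated at each end by a corner or by a single side. So a level set of $\gamma$ is a side or has at most two points. This is impossible, since the vertices of $\tau$ are not collinear.
\end{proof}

\subsection{The minimal surface itself}
Theorem \ref{thm:main} places $f$ in $\Re\hF$. We now move it to the imaginary part.

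\begin{theorem}\label{thm:literal}
Let $N$ be any Gauss image over a finite $G$. There are a triangulation $T'$ of the same surface, a map $n':V(T')\to\Sp$ and an injection $F(G)\hookrightarrow F(T')$ with the following property. Every $f:F(G)\to\R^3$ that is minimal with respect to $N$ is the restriction of a discrete minimal surface of general type $\tilde f:F(T')\to\R^3$ with face normals $n'$. The surface $\tilde f$ depends linearly on $f$.
\end{theorem}
\begin{proof}
Translate $N$ so that the origin lies on no plane spanned by two lines through a vertex of $N$. Then multiply $N$ by a small $t>0$, and take an inscribed triangulation $T$ from Lemma \ref{lem:exist}(3).

For small $t$, no triangle of $T$ is coplanar with the origin. This is clear for a triangle in a face cell, and for a triangle in a vertex cell whose three lines are coplanar. In the remaining case the three lines have independent directions, and the three positions approach these directions as $t\to0$. Also, for small $t$ the boundary vertices of $T$ have distinct positions, by condition (3) of Definition \ref{def:gauss}.

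Let $N'$ be the polar surface of $T$. Its planes are the tangent planes of $\Sp$ at the points $n_i$, and its vertices are the poles of the triangles. By the previous paragraph, $N'$ is a Gauss image over $T$. If $p$ lies on the line of the edge $ij$, then $\langle p,n_i\rangle=\langle p,n_j\rangle=1$, so $(n_i\times n_j)\times p=n_j-n_i$. Therefore
\[
\ii\,(n_j-n_i+\ii\,n_j\times n_i)=n_i\times n_j+\ii\,(n_j-n_i)
\]
vanishes on that line.

Let $\hF$ extend a lift of $f$. We have just shown that $\ii\hF$ is a Weierstrass lift over $N'$. Hence $-\Im\hF+\ii\,t'\Re\hF$ is a lift over $t'N'$. For small $t'>0$, choose an inscribed triangulation $T'$ of $t'N'$, with positions $n'$. Theorem \ref{thm:main} extends this lift to a map $\tilde{\cF}$ of general type on $T'$.

Since $N'$ is trivalent, every edge of $T'$ lies in one of the planes of $t'N'$. These planes miss the origin, so no edge has antipodal endpoints. By Proposition \ref{prop:lam}, $\tilde f=\Im\tilde{\cF}/t'$ is a discrete minimal surface of general type. It restricts to $\Re\hF$ on $F(T)$, and hence to $f$ once a triangle is chosen in each vertex cell of $T$. Its periods are those of $f$, which are zero.
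\end{proof}

We make no claim that this second extension stays close to $f$.

\section{Discrete harmonic functions and convergence}\label{sec:harm}

\subsection{Convex Gauss images}
In the coordinates $(w,s)$, a \emph{convex} Gauss image is a part of the graph of a function
\[
\psi(w)=\max_u\bigl(|w|^2-|w-c_u|^2+r_u\bigr),
\]
the maximum being over finitely many planes \eqref{eq:plane}. Its faces project to the convex \emph{cells} of a power diagram \cite{Au}, and its vertices $N_\phi$ project to points $w_\phi$. Half the subdifferential of $\psi$ at a trivalent vertex $w_\phi$ is the triangle with corners $c_u$, $u\in\phi$. These triangles embed $G$ in the plane. For an interior edge $e=uv$, with dual edge $e^*=[w_r,w_l]$, we have
\begin{equation}\label{eq:weights}
w_l-w_r=\ii\,\mu_{e}\,(c_v-c_u),\qquad \mu_e=|e^*|/|e|>0 .
\end{equation}

Let $U\subset\C$ be a domain. We say that convex trivalent Gauss images $N^k$ \emph{tend to the sphere over $U$} if $\psi_k\to|w|^2$ locally uniformly in $U$, and the vertices over each compact subset of $U$ are trivalent for large $k$.

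Trivalent convex polyhedra converging to the unit ball give such sequences, whether they are inscribed, circumscribed or neither. So do circle packings of triangulated disks with disjoint interiors, provided their carriers exhaust $U$ and their largest radius $R$ tends to zero. Indeed, let $c_u$ be the centres and $r_u$ the squared radii. A point of tangency has power zero with respect to its two circles and positive power with respect to the others. So the triangles of the packing are triangles of the decomposition above, and $|\psi-|w|^2|\le4R^2$ on the carrier.

\begin{theorem}\label{thm:conv}
Let $U$ be simply connected, let $Q$ be holomorphic on $U$, and let $\cF:U\to\C^3$ satisfy
\[
d\cF=\bigl(1-z^2,\ \ii(1+z^2),\ 2z\bigr)\,Q\,dz .
\]
Let $N^k$ be convex trivalent Gauss images tending to the sphere over $U$, and let $K\subset U$ be compact. Then for large $k$ there are Weierstrass lifts $\cF^k$ over disks in $N^k$, containing all vertices with $w_\phi\in K$, such that
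\[
\max_{w_\phi\in K}\,|\cF^k_\phi-\cF(w_\phi)|\to0 .
\]
Suppose in addition that these disks have inscribed triangulations whose interior vertices lie on the edges of $N^k$, as for vertex and edge offsets. Then the extensions converge too: $\hF^k_\tau-\cF(z)\to0$ uniformly over the triangles $\tau$ with a vertex $n(z)$, $z\in K$.
\end{theorem}

Trivalence cannot be dropped, since by Remark \ref{rem:grid} a square packing carries at most one minimal surface up to scale and translation.

Fix a Jordan domain $D$ with $K\subset D$ and $\overline D\subset U$. Subdifferentials of convex functions converge with the functions \cite[Theorem 24.5]{Ro}, and half the gradient of $|w|^2$ is $w$. Hence, for large $k$, the triangles cover any given compact subset of $U$. Let $G_k$ be the union of the triangles that meet $D$, with any holes filled in. It is a triangulated disk inside a fixed compact subset of $U$. Moreover, there are numbers $\delta=\delta_k\to0$ such that
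\[
|c_u-w|\le\delta,\qquad |r_u|\le\delta^2
\]
for each vertex $u$ of $G_k$ and each point $w$ of its cell. Constants, denoted by $C$ or implied by $O(\cdot)$, are independent of $k$.

The rectangles $e+e^*$ have disjoint interiors. Indeed, if $c+w=c'+w'$ with $2c\in\partial\psi(w)$ and $2c'\in\partial\psi(w')$, then $|w-w'|^2=-\langle c-c',w-w'\rangle\le0$. Summing their areas over the interior edges of $G_k$ gives
\begin{equation}\label{eq:area}
\sum_e|e||e^*|\le C .
\end{equation}

\subsection{Minimal surfaces from harmonic functions}
A \emph{conjugate pair} on $G_k$ consists of real functions $\sigma$ on the vertices and $\eta$ on the triangles such that
\begin{equation}\label{eq:CR}
\eta_l-\eta_r=\mu_e(\sigma_v-\sigma_u)\qquad\text{for each interior edge } e=uv .
\end{equation}
Then $\sigma$ is harmonic for the weights $\mu$, and $\eta$ is harmonic on the dual graph for the weights $1/\mu$. In particular both satisfy the maximum principle. Every harmonic $\sigma$ has a conjugate $\eta$. By \eqref{eq:weights}, for each $a\in\C$ the functions $\Re(ac_u)$ and $\Im(aw_\phi)$ form a conjugate pair, which we call \emph{linear}.

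For a conjugate pair, let $h_\phi$ be the complex affine function with
\[
\Re h_\phi(c_u)=\sigma_u\quad(u\in\phi),\qquad \Im h_\phi(w_\phi)=\eta_\phi .
\]
Let $\rho_\phi(z)=|z-w_\phi|^2+\mathrm{const}$ be the function that equals $r_u$ at each of the three corners $c_u$. It exists because the three planes pass through $N_\phi$. The following lemma is a form of the relation between harmonic functions and deformations of circles found in \cite{Gl,LP,Lam20}.

\begin{lemma}\label{lem:pair}
For every conjugate pair there is a Weierstrass lift whose fields $\Phi_\phi=\Phi_{\cF_\phi}$ satisfy $\Phi_\phi'=h_\phi$. The function $Y$ given on each triangle $\phi$ by
\[
Y(z)=\Phi_\phi(z)+\tfrac12\rho_\phi(z)\,\overline{h_\phi'}
\]
is continuous.
\end{lemma}
\begin{proof}
Consider an interior edge $e=uv$. Conditions \eqref{eq:tangent} are invariant under Euclidean motions of $\C$. So we may assume that $c_u,c_v$ are real and $w_l,w_r$ are imaginary. Then $c_u^2-r_u=c_v^2-r_v=:m$.

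The real part of $h_l-h_r$ vanishes at $c_u$ and $c_v$. By \eqref{eq:weights} and \eqref{eq:CR},
\[
\Im(h_l-h_r)(w_r)=\eta_l-\eta_r-\mu_e\Re\bigl(h_l'\,(c_v-c_u)\bigr)=0 .
\]
Hence $h_l-h_r=\ii\theta z$ for some real $\theta$. Its primitive $\Psi_e=\ii\theta(z^2-m)/2$ satisfies \eqref{eq:tangent} for both $u$ and $v$.

The sum of the $\Psi_e$ around an interior vertex $u$ has derivative zero and satisfies \eqref{eq:tangent} for $u$. So it vanishes. The $\Psi_e$ are therefore the jumps of fields $\Phi_\phi$, and after adding one field to all of them we have $\Phi_\phi'=h_\phi$. These fields form a lift by Lemmas \ref{lem:circle} and \ref{lem:P}(3).

Along $e$, both $\rho_l$ and $\rho_r$ equal $z^2-m$. So the jump of $Y$ there is $\Psi_e-\ii\theta(z^2-m)/2=0$.
\end{proof}

We say that conjugate pairs on $G_k$ \emph{converge} to a holomorphic function $h$ if $\sigma_u-\Re h(c_u)\to0$ and $\eta_\phi-\Im h(w_\phi)\to0$ uniformly on compact subsets of $D$. The next lemma is close to the results of \cite{Sk,GJN}. We include a proof because here $e$ and $e^*$ need not be the diagonals of an embedded quadrilateral.

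\begin{lemma}\label{lem:C0}
Every holomorphic function $h$ on $U$ is a limit of conjugate pairs.
\end{lemma}
\begin{proof}
Let $\sigma$ be harmonic on $G_k$ with boundary values $\Re h(c_u)$, and let $\eta$ be a conjugate. Put
\[
a_u=\sigma_u-\Re h(c_u),\qquad b_\phi=\eta_\phi-\Im h(w_\phi),
\]
and write $da(e)=a_v-a_u$ for $e=uv$. Taylor's formula, \eqref{eq:weights} and \eqref{eq:CR} give $|db-\mu\,da|\le C\delta|e^*|$ on each interior edge. Since $a$ vanishes on the boundary, summation by parts gives $\sum_e da\,db=0$. Hence, by \eqref{eq:area},
\[
\sum_e\mu\,da^2+\sum_e\frac{db^2}{\mu}=\sum_e\frac{(db-\mu\,da)^2}{\mu}\le C\delta^2 .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:area} again,
\[
\sum_e|da|\,|e^*|\le C\delta,\qquad \sum_e|db|\,|e|\le C\delta .
\]

Regard $a$ as constant on each cell, and fix a closed square in $D$. By Fubini's theorem, each horizontal or vertical strip of width $\sqrt\delta$ in the square contains a line, in general position, along which the variation of $a$ is $O(\sqrt\delta)$. These lines form a grid. Any two of its points are joined along at most three lines. So the oscillation of $a$ over the cells that meet the grid is $O(\sqrt\delta)$.

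Any other cell inside the grid lies in a rectangle of diameter $O(\sqrt\delta)$. By the maximum principle, the value of $\sigma$ there lies between its extreme values on the cells meeting the boundary of that rectangle. As $h$ is locally Lipschitz, the oscillation of $a$ on any smaller concentric square is $O(\sqrt\delta)$. The same argument applies to $b$, with triangles in place of cells. Since $D$ is connected, the lemma follows after adding constants to $\sigma$ and $\eta$.
\end{proof}

\subsection{Convergence of gradients}
The lift involves $h_\phi'$, which is the gradient of $\sigma$ on a triangle that may be arbitrarily thin. We control it by a topological argument. From now on $\sigma$ is extended linearly over the triangles, and $\eta$ is regarded as constant on each closed triangle.

\begin{lemma}\label{lem:flat}
Suppose that the square $S=\{|\Re z|,|\Im z|\le1\}$ is covered by the triangulation, and that the triangles meeting $S$ have diameter less than $1/10$ and only interior vertices. Let $(\sigma,\eta)$ be a conjugate pair with
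\begin{equation}\label{eq:close}
|\sigma-\Re z|<\tfrac1{10},\qquad|\eta-\Im z|<\tfrac1{10}\qquad\text{on }S .
\end{equation}
Then $\sigma$ is not constant on any triangle that meets the disk $|z|\le1/10$.
\end{lemma}
\begin{proof}
Suppose that $\sigma\equiv t_0$ on such a triangle. Then $t_0<1/5<\sigma(1/3)$. Follow a segment from a point of this triangle with $|z|\le 1/10$ to the point $1/3$. We find a vertex $u$ with $|c_u|<1/2$ that belongs to a triangle $uvv'$ on which $\sigma\equiv t_0$, and also to a triangle on which $\sigma\not\equiv t_0$. Since $\sigma$ is harmonic, $u$ has a neighbour with a larger value and a neighbour with a smaller value.

By adding a small generic linear pair, we can give $\sigma_v-\sigma_u$ and $\sigma_{v'}-\sigma_u$ any signs we like, while keeping \eqref{eq:close} and the two strict inequalities just found. We may therefore assume that the differences of $\sigma$ along the edges leaving $u$ are all nonzero, and change sign at least four times around $u$.

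By \eqref{eq:CR}, the cyclic sequence of values of $\eta$ around $u$ then has at least two local maxima. Take a generic number $y$ slightly below the smallest local maximum, and a generic number $t$ slightly above $\sigma_u$. The sequence passes $y$ upwards at least twice. So there are two edges at $u$ that satisfy
\begin{equation}\label{eq:cover}
\sigma_u<t<\sigma_v,\qquad \eta_r<y<\eta_l ,
\end{equation}
where $v$ now denotes the other end of the edge. Note that $|t|,|y|<7/10$.

Consider the level set $\{\sigma=t\}$ in $S$, oriented so that $\sigma>t$ on its right. It is a compact $1$-manifold that avoids the vertical sides of $S$. By \eqref{eq:CR}, $\eta$ increases strictly whenever the level set crosses an edge. In particular there are no closed components. We have $\eta<y$ on the bottom side of $S$ and $\eta>y$ on the top side. Hence no component runs from the top to the bottom. A component from the bottom to the top passes the value $y$ of $\eta$ exactly once, and the other components never do.

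Along the bottom side, $\sigma-t$ goes from negative to positive. So the number of components that start there exceeds the number that end there by one. Thus exactly one component runs from the bottom to the top, and the value $y$ is passed exactly once. But by \eqref{eq:cover} it is passed on each of two different edges. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:C1}
If conjugate pairs converge to $h$, then $h_\phi'-h'(w_\phi)\to0$ uniformly on compact subsets of $D$.
\end{proposition}
\begin{proof}
Otherwise, along a subsequence, there are triangles $\phi_k$ tending to a point $p\in D$ and a number $\kappa>0$ such that $a_k=h'_{\phi_k}$ satisfies $|m_k|\ge\kappa$, where $m_k=h'(p)-a_k$. Subtract the linear pair with coefficient $a_k$. The first function of the new pair is constant on $\phi_k$.

Fix a small $\varepsilon>0$. On the disk $|z-p|\le2\varepsilon$, after subtracting constants, the new pair differs from the real and imaginary parts of $m_k(z-p)$ by at most
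\[
o(1)+C\varepsilon^2+|a_k|\delta ,
\]
where $C$ does not depend on $\varepsilon$. Divide the pair by $\varepsilon|m_k|$, and use the coordinate $\zeta=m_k(z-p)/(\varepsilon|m_k|)$. This similarity preserves \eqref{eq:weights}. Since $|a_k|/|m_k|\le1+|h'(p)|/\kappa$, the resulting pair differs from $(\Re\zeta,\Im\zeta)$ on $S$ by at most $C\varepsilon/\kappa+o(1)$. Choosing first $\varepsilon$ small and then $k$ large, we contradict Lemma \ref{lem:flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We have $\partial_a\Phi_{\cF(a)}(z)=-Q(a)(z-a)^2$. Hence $\Phi_{\cF(a)}$ is the second Taylor polynomial at $a$ of a holomorphic function $\xi$ on $U$ with $\xi'''=-2Q$. Apply Lemma \ref{lem:C0} to $h=\xi'$, and let $\cF^k$ be the lifts given by Lemma \ref{lem:pair}.

By Proposition \ref{prop:C1}, the differences $h_\phi'-\xi''$ tend to zero on the triangles $\phi$, locally uniformly in $D$. By the definition of $h_\phi$, so do the differences $h_\phi-\xi'$. On the triangle $\phi$,
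\[
dY=h_\phi\,dz+\overline{h_\phi'}\,\Re\bigl(\overline{(z-w_\phi)}\,dz\bigr).
\]
So the derivative of the continuous, piecewise smooth function $Y-\xi$ tends to zero locally uniformly. After adding one constant to all the $\Phi_\phi$, we get $Y\to\xi$ locally uniformly in $D$.

At a corner $c_u$ of $\phi$ we have $Y(c_u)=\Phi_\phi(c_u)+O(\delta^2)$. Thus the value and the first two derivatives of $\Phi_\phi$ at $c_u$ approach those of $\xi$. This means that $\cF^k_\phi-\cF(w_\phi)\to0$ locally uniformly in $D$.

In particular, the oscillation of $\cF^k$ over the corners of each cell near $K$ tends to zero uniformly. The statement about $\hF^k$ now follows from Proposition \ref{prop:hull}.
\end{proof}

It is asked in \cite{BCLR} whether bounded discrete harmonic functions on Tutte embeddings have bounded gradients when no regularity is assumed. For the triangulations $G_k$, the argument above gives a positive answer.

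\begin{corollary}
If $\sigma^k$ is harmonic on $G_k$ and $|\sigma^k|\le1$, then the gradients of $\sigma^k$ are bounded on each compact subset of $D$, uniformly for large $k$.
\end{corollary}
\begin{proof}
Let $\chi$ be a Lipschitz cutoff function with compact support in $D$. Harmonicity and \eqref{eq:area} give
\[
\sum_e\mu\,d(\chi\sigma)^2=\sum_{e=uv}\mu\,\sigma_u\sigma_v\,d\chi^2\le C,
\]
where $d\chi^2$ means $(\chi_v-\chi_u)^2$. By the Cauchy--Schwarz inequality, $\sum|d\eta||e|$ is then locally bounded. The grid argument of Lemma \ref{lem:C0}, with strips of fixed width, shows that $\eta$ is locally bounded after subtracting a constant. Suppose that the maximum $M_k$ of the gradient on some compact set tends to infinity along a subsequence. Then the pairs divided by $M_k$ converge to $0$ while their gradients do not. This contradicts Proposition \ref{prop:C1}.
\end{proof}

\end{document}
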